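\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[The peripheral dynamical spectrum detects rationality]{The peripheral dynamical spectrum detects rationality}
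\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine the dynamical spectrum of a variety by recording, along with the dynamical degrees of a birational self-map, the frequencies with which its degrees oscillate. We show that the refined spectrum characterises rational varieties in every dimension at least three. In particular, it separates a very general cubic fourfold from projective four-space. The reason is a rigidity theorem: a birational map with the spectral data of a suitable monomial map is itself conjugate to a monomial map.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntroduction}

Let $X$ be a smooth complex projective variety of dimension $n$. The dynamical degrees $\lambda_0(f),\dots,\lambda_n(f)$ of a map $f\in\Bir(X)$ are the exponential growth rates of the degrees of its iterates. B\"ohning, Graf von Bothmer and Sosna \cite{BBS15a,BBS15b} collect these tuples in the \emph{dynamical spectrum} $\Lambda(X)$ and ask whether this birational invariant can tell a very general cubic hypersurface from $\PP^n$. They propose to look for a constraint on degree growth which holds on a cubic fourfold and fails for some Cremona transformation, for example a monomial one.

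The number $\lambda=\lambda_1(f)$ is the spectral radius of $f^*$ on a space of divisor classes over all birational models of $X$, see \cite{DF21}. In this article we also keep track of the eigenvalues on the circle of radius $\lambda$, as they appear in the degrees. Call $f$ \emph{purely exponential} if $\lambda>1$ and $\deg_1(f^k)=O(\lambda^k)$. A complex number $z$ with $|z|=\lambda$ is a \emph{frequency} of a sequence $a_k=O(\lambda^k)$ if
\[
(1-r)\sum_{k\ge 0}a_k\,(r/z)^k\ \not\longrightarrow\ 0\qquad\text{as } r\nearrow 1 .
\]
Roughly speaking, $a_k$ then contains a term proportional to $z^k$. The \emph{peripheral spectrum} $\Sigma(f)$ is the set of frequencies of the \emph{degree sequences}
\[
a_k=(f^k)^*H_1\cdot H_2^{n-1},
\]
where $H_1,H_2$ are ample divisors on a smooth projective birational model of $X$. It is invariant under birational conjugacy, so the \emph{peripheral dynamical spectrum}
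\[
\widehat\Lambda(X):=\{(\lambda_0(f),\dots,\lambda_n(f);\Sigma(f))\mid f\in\Bir(X)\text{ purely exponential}\}
\]
is a birational invariant of $X$. We prove

\begin{theorem}\label{tMAIN}
Let $X$ be a smooth projective variety of dimension $n\ge 3$.
\begin{itemize}
\item[(1)] [See Theorem \ref{tRigidity}]
$X$ is rational if and only if $\widehat\Lambda(X)=\widehat\Lambda(\PP^n)$. More precisely, there is a monomial map $h\in\Bir(\PP^n)$ such that every purely exponential $f\in\Bir(X)$ with the dynamical degrees and the peripheral spectrum of $h$ is birationally conjugate to a monomial map.
\item[(2)] [See Theorem \ref{tSpectrum}]
Let $f\in\Bir(X)$ be purely exponential with $\lambda_3(f)<\lambda_2(f)=\lambda^2$. There is a (possibly empty) union $\Gamma(f)$ of subgroups of the unit circle such that $\Sigma(f)$ and $\lambda\Gamma(f)$ differ by finitely many points. Every point of $\lambda\Gamma(f)\setminus\Sigma(f)$ is an eigenvalue of $f^*$ on a finitely generated invariant subgroup of $\CC(X)^*/\CC^*$.
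\item[(3)] [See Theorem \ref{tNoGaps}]
Let $X$ be irrational of dimension $3$ or $4$, let $f$ be as in \textup{(2)}, and let $\zeta$ be a point of the unit circle of infinite order. If a degree sequence of $f$ has the frequency $\lambda\zeta^p$ for infinitely many primes $p$, then $\lambda\zeta^m\in\Sigma(f)$ for all $m\in\ZZ$. This constraint is violated on $\PP^3$ and on $\PP^4$.
\end{itemize}
\end{theorem}

Smooth cubic threefolds are irrational by \cite{CG72}, and very general cubic fourfolds are irrational by \cite[Thm.\ 6.8]{KKPY25}. Hence $\widehat\Lambda$ distinguishes both from projective space. For $n=4$ one can take
\[
h(x_1,x_2,x_3,x_4)=\bigl(x_2,\ x_3,\ x_4,\ 1/(x_1x_2)\bigr).
\]
If $\lambda\zeta\approx 0.727+0.934\,i$ is a root of $x^4+x+1$ of largest modulus $\lambda$, then $h$ has dynamical degrees $(1,\lambda,\lambda^2,\lambda,1)$ and
\[
\Sigma(h)=\{\lambda\zeta^m\mid m\in\ZZ,\ m\ne\pm1\}.
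\]
No purely exponential self-map of a very general cubic fourfold has these invariants.

Theorem \ref{tMAIN} answers the question of \cite{BBS15a} for the refined spectrum only. We do not know whether the tuples of dynamical degrees alone suffice. We also use the irrationality of cubics and do not reprove it. For cubics of dimension at least five, the theorem says that irrationality is equivalent to $\widehat\Lambda(X)\neq\widehat\Lambda(\PP^n)$.

Let us place this among earlier results. Rationality can be read off from the whole abstract group $\Bir(X)$, see \cite{RUS24}, whereas our criterion uses numerical invariants of one element. If $\lambda_2<\lambda_1^2$, Dang and Favre \cite{DF21} prove that $\deg_1(f^k)/\lambda_1^k$ converges, so it does not oscillate. They point out that the spectrum in the resonant case $\lambda_2=\lambda_1^2$ is understood only for special classes of maps. Hu \cite{Hu26} has since bounded $\deg_1(f^k)/\lambda_1^k$ by a polynomial for every rational map. The oscillation for monomial maps was studied in \cite{HP07,BK08,Ngu25}, and it underlies the transcendental dynamical degrees of \cite{BDJK24}. Our theorem goes in the converse direction. Its proof extends the method of eigenvaluations \cite{FJ07,DF21} from fixed valuations to almost periodic ones. The closest precedent we know for the role played by invertible functions is Abboud's work on affine surfaces \cite{Abb23}.

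\smallskip

\noindent
\textbf{Conventions.} The ground field is $\CC$ and varieties are irreducible. A \emph{model} of $X$ is a smooth projective variety with a birational morphism to $X$. We put $K=\CC(X)$, fix a very ample divisor $L$ on $X$, and write $\deg P=P\cdot L^{n-1}$ for a divisor $P$ on $X$. For numerical classes, $\alpha\le\beta$ means that $\beta-\alpha$ is pseudo-effective. The letter $C$ denotes a positive constant which may change from line to line.

\section{Preliminaries}\label{sPreliminaries}

By a \emph{b-divisor} we mean a divisor on a model of $X$, identified with its pull-backs to higher models. Its \emph{trace} $D_Y$ on a model $Y$ is obtained by push-forward. The group $\Bir(X)$ acts on b-divisors by pull-back, and this action preserves intersection numbers. For a curve class $c\in N_1(Y)_\RR$ we put $D\cdot c=D_Y\cdot c$. Ample classes $H$ span $N^1(Y)_\RR$, and the classes $H^{n-1}$ span $N_1(Y)_\RR$ by the Hodge index theorem. Therefore $\Sigma(f)$ is also the set of frequencies of all sequences $(f^k)^*D\cdot c$. These sequences are $O(\deg_1(f^k))$, where
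\[
\deg_p(g)=(g^*L)^p\cdot L^{n-p}.
\]

The sequence $\lambda_p(f)=\lim_k\deg_p(f^k)^{1/k}$ is log-concave in $p$. Degrees are submultiplicative up to a constant \cite{DS05}, so
\begin{equation}\label{eFekete}
\deg_p(f^k)\ge C^{-1}\lambda_p(f)^k .
\end{equation}
We will also use Siu's inequality \cite[Thm.\ 2.2.15]{Laz04}: if $M$ is big and nef and $\eta$ is nef, then
\begin{equation}\label{eSiu}
\eta\le n\,\frac{\eta\cdot M^{n-1}}{M^n}\,M .
\end{equation}
This remains true for $\eta$ in the closed movable cone. Indeed, for a linear system without fixed components one applies it to the free part on a resolution and pushes forward.

A \emph{valuation} is a valuation $v\colon K^*\to\RR$ which is trivial on $\CC^*$; we allow $v=0$. Local equations at the center of $v$ define $v(D)$ for a b-divisor $D$, and likewise for sections of line bundles and for ideal sheaves. We put $g_*v=v\circ g^*$ for $g\in\Bir(X)$. A valuation is \emph{divisorial} if it is a positive multiple of $\ord_E$ for a prime divisor $E$ on some model. Its log discrepancy with respect to a model $Y$ is $A_Y(v)$, and $A=A_X$. Note that $A_Y(v)$ does not increase when $Y$ is replaced by a higher model.

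We measure distances between valuations by
\[
\|v-w\|=\sup_P\frac{|v(P)-w(P)|}{\deg P},
\]
where $P$ runs over the prime divisors of $X$. This is a variant of the metric $d_\infty$ of \cite[\S 11.3]{BJ22}.

\begin{lemma}\label{lNorm}
\begin{itemize}
\item[(a)] For a b-divisor $D$, the function $v\mapsto v(D)$ is Lipschitz, and it is continuous for pointwise convergence on $K^*$. The minimum and the maximum of two such functions are again given by b-divisors.
\item[(b)] For $g\in\Bir(X)$ we have $\|g_*v-g_*w\|\le2\deg_1(g)\,\|v-w\|$.
\item[(c)] For divisorial $v$ we have $\|v\|\le A(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\varphi\in K^*$, the function $v\mapsto v(\varphi)$ has Lipschitz constant at most twice the degree of the zero divisor of $\varphi$ on $X$. If $D$ is very ample on a model, then $v(D)=-\min_iv(\varphi_i)$ for a basis $\varphi_i$ of $H^0(D)\subset K$. Taking differences gives the first part of (a). For the second part we may assume that $D,D'$ are effective, and then resolve the ideal $\cO(-D)+\cO(-D')$.

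If $P$ is a prime divisor of degree $d$, then $dL-P$ is globally generated, as one sees from generic projections $X\to\PP^n$. Hence $v(P)=\min_i\max_jv(s_i/x_j^d)$ for finitely many sections $s_i$ of $dL$ and $x_j$ of $L$. The zero divisor of $g^*(s_i/x_j^d)$ has degree at most $d\deg_1(g)$, which proves (b).

Finally, if $x$ is a general point of the center of $v$, then $v(P)\le\mathrm{mult}_x(P)A(v)$ by \cite[Prop.\ 9.5.13]{Laz04}, and $\mathrm{mult}_x(P)\le\deg P$.
\end{proof}

\begin{lemma}\label{lDiscrepancy}
Let $f\in\Bir(X)$. In the following, $v$ is any divisorial valuation.
\begin{itemize}
\item[(a)] If $g\in\Bir(X)$ becomes a morphism on the model $Y$, then $A_Y(v)\le A(g_*v)$.
\item[(b)] There is an effective b-divisor $J$, independent of $v$, with $A(f_*v)\le A(v)+v(J)$.
\item[(c)] Let $\Delta$ be a reduced simple normal crossing divisor on a model $Y$, possibly zero. Let $\partial$ be a vector field which is regular and tangent to $\Delta$ near the generic point of the center of $v$. Then
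\[
v(\partial\varphi)\ge v(\varphi)-\bigl(A_Y(v)-v(\Delta)\bigr)\qquad\forall\varphi\in K^*.
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $J$ is the Jacobian divisor of the morphism $Y\to X$ induced by $g$, then $A(g_*v)=A_Y(v)+v(J)$. This gives (a) and (b). For (c) let $v=\ord_E$, with $E$ a divisor on $\mu\colon Y'\to Y$. At the generic point of $E$, the determinant of $T_{Y'}(-\log E)\to\mu^*T_Y(-\log\Delta)$ vanishes to order $A_Y(v)-v(\Delta)$. By Cramer's rule, $\partial$ has a pole of at most this order as a section of $T_{Y'}(-\log E)$. Regular sections of this sheaf do not lower $\ord_E$.
\end{proof}

\section{The spectrum of a monomial map}\label{sMonomial}

A matrix $B=(b_{ij})\in\mathrm{GL}_n(\ZZ)$ defines an automorphism $h_B$ of the torus $\TT^n=(\CC^*)^n\subset\PP^n$ by $h_B^*x_i=\prod_jx_j^{b_{ij}}$. By \cite{FW12,Lin12}, $\lambda_p(h_B)$ is the product of the $p$ largest moduli of eigenvalues of $B$.

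\begin{definition}\label{dAdmissible}
An algebraic unit $\alpha\in\CC$ of degree $n\geq 3$ is \emph{admissible} if
\begin{itemize}
\item[(a)] $|\alpha|>1$, and all conjugates other than $\alpha,\bar\alpha$ have modulus less than $1$;
\item[(b)] no power $\alpha^N$, $N\ge1$, is real;
\item[(c)] the algebraic number $|\alpha|$ has degree greater than $n$.
\end{itemize}
\end{definition}

By (a) and (b), distinct conjugates of $\alpha$ have distinct $N$-th powers, so all $\alpha^N$ have degree $n$.

\begin{lemma}\label{lAdmissible}
There are admissible units of every degree $n\ge3$.
\end{lemma}

\begin{proof}
The polynomial $x^n-x-1$ has Galois group $S_n$ by \cite{Osa87}, and it has a non-real root. The field $F\subset\CC$ generated by this root has no proper subfield except $\QQ$. By Dirichlet's theorem there is a unit $\alpha\in F$ with $|\alpha|>1$ which has modulus less than $1$ at all other archimedean places. Each power of $\alpha$ is irrational and hence generates $F$. This gives (a) and (b).

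By (a), the stabiliser of $\alpha\bar\alpha$ in $S_n$ is that of the pair $\{\alpha,\bar\alpha\}$. So $|\alpha|^2$ has degree $\binom n2$, which proves (c) for $n\ge4$. For $n=3$ take for $\alpha$ the inverse of the chosen root. Then $|\alpha|^2$ is the real root of $x^3-x-1$, the smallest Pisot number \cite{Sie44}. If $|\alpha|$ had degree $3$, it would be a smaller Pisot number.
\end{proof}

The same argument applies to the largest roots of $x^4+x+1$, whose Galois group is $S_4$.

\begin{proposition}\label{pMonomial}
Let $\alpha=\lambda\zeta$ be admissible, with $\lambda=|\alpha|$. Let $B$ have as characteristic polynomial the minimal polynomial $Q=\sum q_jx^j$ of $\alpha$, and put $h=h_B$. Then $h$ is purely exponential, $\lambda_1(h)=\lambda$, $\lambda_3(h)<\lambda_2(h)=\lambda^2$, and
\[
\Sigma(h)=\{\lambda\zeta^m\mid m\in\ZZ,\ m\neq\pm1\}.
\]
Moreover, some degree sequence of $h$ has the frequency $\lambda\zeta^p$ for infinitely many primes $p$.
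\end{proposition}

\begin{proof}
The claims on the dynamical degrees are clear. Let $D$ be a b-divisor and $c\in N_1(Y)_\RR$ for a model $Y$ of $\PP^n$. After adding a principal divisor, the trace of $D$ on $\TT^n$ is zero. Then
\[
(h^k)^*D\cdot c=\sum_E(E\cdot c)\,(h^k_*\ord_E)(D),
\]
where $E$ runs over the finitely many prime divisors of $Y$ which are not divisors of $\TT^n$.

For $u\in\RR^n$ let $v_u$ be the monomial valuation with $v_u(x_i)=u_i$, and put $D_0(u)=v_u(D)$. This function is piecewise linear. Let $v$ be divisorial and $u=(v(x_i))_i$. Each term of a Laurent polynomial $\varphi$ with $N$ terms is obtained from $\varphi$ by applying a polynomial of degree less than $N$ in the fields $x_i\partial_{x_i}$. Lemma \ref{lDiscrepancy} (c), with $\Delta=\PP^n\setminus\TT^n$, gives
\[
v_u(\varphi)\le v(\varphi)\le v_u(\varphi)+N\bigl(A(v)-v(\Delta)\bigr).
\]
The last bracket is $h$-invariant, since $h$ preserves $\bigwedge_i dx_i/x_i$ up to sign. With $u_E=(\ord_Ex_i)_i$, we conclude that
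\[
(h^k_*\ord_E)(D)=D_0(B^ku_E)+O(1).
\]

There are a surjective $\RR$-linear map $\tau\colon\RR^n\to\CC$ and an injective one $\iota\colon\CC\to\RR^n$, both intertwining $B$ with multiplication by $\alpha$, such that $B^ku=\iota(\alpha^k\tau(u))+o(1)$. Hence
\[
\lambda^{-k}(h^k)^*D\cdot c=\Phi(\zeta^k)+o(1),\qquad\Phi(s)=\sum_E(E\cdot c)\,D_0\bigl(\iota(s\,\tau(u_E))\bigr).
\]
In particular, $h$ is purely exponential. The frequencies of this sequence are the $\lambda\zeta^m$ for which the $m$-th Fourier coefficient of $\Phi$ on the unit circle is nonzero. That coefficient equals
\begin{equation}\label{eFourier}
d_m\sum_E(E\cdot c)\,e_m(\tau(u_E)),
\end{equation}
where $d_m$ is the $m$-th Fourier coefficient of $D_0\circ\iota$ and $e_m(z)=|z|(z/|z|)^m$, $e_m(0)=0$. The functions $e_{\pm1}$ are $\RR$-linear, and $\sum_E(E\cdot c)u_E=(\divi x_i\cdot c)_i=0$. So \eqref{eFourier} vanishes for $m=\pm1$.

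Conversely, let $u\in\ZZ^n$ be primitive. The relation $\sum q_jB^ju=0$ defines a class $c$ on a toric model, with degree $q_j$ on the divisor of the ray through $B^ju$ and degree zero on all other toric divisors. For this class the sum in \eqref{eFourier} is $e_m(\tau(u))\,Q(\lambda\zeta^m)$, which is nonzero for $m\ne\pm1$. Rational piecewise linear functions are dense among continuous homogeneous functions, so for each $m$ there is a toric $D$ with $d_m\ne0$. This determines $\Sigma(h)$.

For the last claim take a nonzero integral linear form $\ell$ on $\RR^n$ and write $\ell(\iota(s))=\mathrm{Re}(\gamma s)$; here $\gamma\neq0$ since $Q$ is irreducible. Order the nonzero forms $q_j\,\ell\circ B^j$ by the arguments of the numbers $q_j\alpha^j\gamma$, and let $D_0$ be the maximum of their partial sums. Then $D_0\circ\iota$ is the support function of a convex polygon with edges $q_j\alpha^j\gamma$. For odd $m\neq \pm1$ this gives
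\[
2\pi(m^2-1)\,|d_m|=\Bigl|\sum_je_m(q_j\alpha^j\gamma)\Bigr|=|\gamma\,Q(\lambda\zeta^m)|\ne0 .
\]
The sequence $(h^k)^*D\cdot c$ thus has the frequency $\lambda\zeta^p$ for all odd primes $p$. It is a finite linear combination of degree sequences, and one of them is as required.
\end{proof}

\section{Dynamics of valuations}\label{sValuations}

From now on $f\in\Bir(X)$ is purely exponential, $\lambda=\lambda_1(f)$, and
\[
T=\lambda^{-1}f_* .
\]

\subsection{The approach}\label{ssApproach}

In Proposition \ref{pMonomial} the frequencies come from a plane of valuations on which $T$ acts as a rotation. Two frequencies are missing because the coordinates $x_i$ have no zeros or poles on the torus. We will recover both features from the spectrum.

\smallskip
\noindent\textbf{Step 1.} The $T$-orbit of a divisorial valuation either tends to zero exponentially fast, or is asymptotic to an orbit of a compact abelian group. We call the valuation transient or persistent accordingly (Proposition \ref{pDichotomy}).

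\smallskip
\noindent\textbf{Step 2.} Up to finitely many exceptions, the frequencies of $f$ come from characters of this group (Proposition \ref{pUpper}).

\smallskip
\noindent\textbf{Step 3.} If $\lambda_3<\lambda_2=\lambda_1^2$, only finitely many prime divisors of $X$ are persistent (Proposition \ref{pFinite}). They take the place of the toric boundary.

\smallskip
\noindent\textbf{Step 4.} A character fails to give a frequency only if there are rational functions with zeros and poles on this boundary which transform accordingly (Theorem \ref{tSpectrum}). These functions will be the coordinates of a torus.

\subsection{A compactness criterion}\label{ssCompactness}

The valuations with $A\le1$ do not form a precompact set for the norm, as the blow-ups of distinct points show. The following condition restores compactness.

\begin{lemma}\label{lCompact}
Let $(v_i)$ be a sequence of divisorial valuations with
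\[
\sup_iA(v_i)<\infty\qquad\text{and}\qquad\inf_Y\,\limsup_{i\to\infty}A_Y(v_i)=0,
\]
where $Y$ runs over all models. Then a subsequence converges in norm to a valuation.
\end{lemma}

\begin{proof}
All limits in this proof are taken along a fixed non-principal ultrafilter. By Lemma \ref{lNorm} (c), the $v_i$ converge pointwise to a valuation $w$. It suffices to show that $\|v_i-w\|\to0$.

\smallskip
\textbf{Step 1.} \emph{For each $q$, we have $v_i(s)\to w(s)$ uniformly in $0\neq s\in W=H^0(X,qL)$.}

The valuation $w$ takes finitely many values on $W\setminus\{0\}$. Fix one of them, $a$. Choose a basis $s_1,\dots,s_m$ of $\{s\in W\mid w(s)\ge a\}$ such that $s_{e+1},\dots,s_m$ is a basis of $\{w>a\}$. A section with $w(s)=a$ has the form $s=\sum c_js_j$ with $c_{j_0}\ne0$ for some $j_0\le e$. Clearly $v_i(s)\ge\min_jv_i(s_j)\ge a-o(1)$.

For the upper bound let $\varepsilon>0$. Choose a model $Y$ with $\limsup A_Y(v_i)<\varepsilon$, so high that all $\varphi_j=s_j/s_1$ are regular at the generic point of the center $Z\subset Y$ of $w$. The restrictions of $\varphi_1,\dots,\varphi_e$ to $Z$ are linearly independent over $\CC$, and the other $\varphi_j$ vanish on $Z$. Take local coordinates at a general point of $Z$ in which $Z$ is a coordinate subspace, and let $\partial_1,\dots,\partial_{\dim Z}$ be the coordinate vector fields along $Z$. By the generalised Wronskian criterion \cite{BD10}, there are monomials $\Pi_1,\dots,\Pi_e$ of degree less than $e$ in these fields such that
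\[
\Omega=\det(\Pi_l\varphi_j)_{1\le l,j\le e}
\]
does not vanish on $Z$, that is, $w(\Omega)=0$. Let $\Omega(\varphi)$ be the same determinant with $\varphi_{j_0}$ replaced by $\varphi$. Then
\[
\Omega(s/s_1)=c_{j_0}\Omega+\sum_{j>e}c_j\,\Omega(\varphi_j),
\]
and each $\Omega(\varphi_j)$ with $j>e$ vanishes on $Z$. So for almost all $i$, and for all coefficients $c_j$ at once,
\[
v_i(\Omega(s/s_1))=v_i(\Omega)=o(1).
\]

Now let $R$ be an effective divisor on $Y$ which bounds the poles of our vector fields and does not contain $Z$, so that $v_i(R)\to0$. By Lemma \ref{lDiscrepancy} (c), each of these fields lowers $v_i$ by at most $A_Y(v_i)+v_i(R)$. Expand $\Omega(s/s_1)$ along the column $j_0$. The minors are fixed functions, regular at the generic point of $Z$. We obtain
\[
v_i(\Omega(s/s_1))\ge v_i(s/s_1)-\varepsilon\dim W-o(1).
\]
Hence $v_i(s)\le a+\varepsilon\dim W+o(1)$, uniformly in $s$. Since $\varepsilon$ was arbitrary, the claim follows.

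\smallskip
\textbf{Step 2.} We reduce to sections of bounded degree by the usual approximation with multiplier ideals. Let $p\ge1$, let $P$ be a prime divisor of degree $d$, and put $\cJ=\cJ(X,\frac pdP)$. The class $pL-\frac pdP$ is nef. By \cite[Prop.\ 9.4.26]{Laz04}, $\cJ\otimes\cO(qL)$ is therefore globally generated for some $q$ which depends on $p$ but not on $P$. The definition of $\cJ$ and subadditivity \cite[Thm.\ 9.5.20]{Laz04} give
\[
\tfrac pd\,v_i(P)-C\le v_i(\cJ)\le\tfrac pd\,v_i(P),\qquad C=\sup_iA(v_i).
\]
The same inequalities hold for the limit $w$. Consequently,
\[
\|v_i-w\|\le\frac1p\Bigl(C+\sup_{0\neq s\in H^0(qL)}|v_i(s)-w(s)|\Bigr).
\]
By Step 1, $\lim\|v_i-w\|\le C/p$ for every $p$.
\end{proof}

\subsection{The attractor}\label{ssAttractor}

Since $f$ is purely exponential, Lemma \ref{lNorm} (b) shows that
\[
|v-w|:=\sup_{k\ge0}\|T^kv-T^kw\|
\]
is equivalent to $\|v-w\|$. The map $T$ does not increase this distance, and $T^{-1}$ is Lipschitz. Iterating Lemma \ref{lDiscrepancy} (b), we get for divisorial $v$
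\begin{equation}\label{eJacobian}
A(T^kv)\le\lambda^{-k}A(v)+\sum_{j=1}^k\lambda^{-j}\,(T^{k-j}v)(J).
\end{equation}
In particular, the sequence $A(T^kv)$ is bounded.

Consider the sequences $(u_i)$ of divisorial valuations such that
\begin{equation}\label{ePast}
\limsup_{i\to\infty}A(T^{-j}u_i)\le1\qquad\forall j\ge0 .
\end{equation}
If $f^{-j}$ is a morphism on $Y$, then $A_Y(u_i)\le\lambda^{-j}A(T^{-j}u_i)$ by Lemma \ref{lDiscrepancy} (a). So every such sequence has a convergent subsequence by Lemma \ref{lCompact}. Let $\cA$ be the set of limits of convergent sequences satisfying \eqref{ePast}. It contains $0$, is star-shaped, and is compact by a diagonal argument.

We have $T^{-1}\cA\subset\cA$, and $T^{-1}$ does not decrease distances. A self-map of a compact metric space which does not decrease distances is a bijective isometry. Hence $T$ is an isometry of $\cA$. The closure $G$ of $\{T^k\mid k\in\ZZ\}$ in the isometry group of $\cA$ is a compact abelian group. By homogeneity it acts isometrically on the cone $\RR_{\ge0}\cA$.

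\begin{proposition}\label{pDichotomy}
Let $v$ be a divisorial valuation.
\begin{itemize}
\item[(a)] There is a unique $\pi(v)\in\RR_{\ge0}\cA$ with $|T^kv-T^k\pi(v)|\to0$. It lies in $C|\pi(v)|\,\cA$, with $C$ independent of $v$.
\item[(b)] If $\pi(v)=0$, then $T^kv\to0$ exponentially fast.
\end{itemize}
\end{proposition}

\begin{proof}
Put $a_k=A(T^kv)$ and $a=\limsup a_k$. If $a=0$, then (a) holds with $\pi(v)=0$. Otherwise the sequence $T^kv/a$ satisfies \eqref{ePast}. Choose $k_i\to\infty$ with $T^{k_i}v\to u\in a\cA$ and $T^{-k_i}u\to w\in a\cA$. Then
\[
|T^{k_i}v-T^{k_i}w|\le|T^{k_i}v-u|+|T^{-k_i}u-w|\to0 .
\]
As $|T^kv-T^kw|$ is non-increasing, we can take $\pi(v)=w$. It is unique because $T$ is an isometry of the cone. By \eqref{eJacobian} we have $a\le C|w|$, and (a) follows.

For (b), suppose that $a_k$ does not decay exponentially. For $r_i=1+1/i$ the sequence $(r_i^ka_k)_k$ is then unbounded. At a time $k_i\geq i$ at which it exceeds all its earlier values,
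\[
a_{k_i-j}\le r_i^ja_{k_i}\qquad\text{for }0\le j\le k_i .
\]
So $u_i=T^{k_i}v/a_{k_i}$ satisfies \eqref{ePast}, and we may assume that $u_i\to u\in\cA$. From \eqref{eJacobian} we get
\[
1=A(u_i)\le\lambda^{-1}\bigl(r_i+(T^{-1}u_i)(J)\bigr).
\]
Since $\lambda>1$, this forces $u\ne0$. For large $i$ and all $k\geq0$ we then have $|T^ku_i|\ge|u|-|u_i-u|>0$. Therefore $\pi(v)\ne0$.
\end{proof}

\begin{definition}\label{dPersistent}
A divisorial valuation $v$, or the corresponding prime divisor, is \emph{transient} if $\pi(v)=0$, and \emph{persistent} otherwise. For $0\neq w\in\RR_{\ge0}\cA$ let
\[
\Gamma(w)=\{\chi(T)\mid\chi\text{ a character of }G\text{ which is trivial on the stabiliser of }w\}.
\]
This is a subgroup of the unit circle. We denote by $\Gamma(f)$ the union of the groups $\Gamma(\pi(v))$ over all persistent $v$.
\end{definition}

Transience and persistence are constant along $f$-orbits. A character $\chi$ is determined by $\omega=\chi(T)$. For a b-divisor $D$ and divisorial $v$ we have
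\begin{equation}\label{eMean}
\lim_{r\nearrow1}(1-r)\sum_{k\ge0}(T^kv)(D)\,(r/\omega)^k=\int_G\overline{\chi(g)}\,(g\pi(v))(D)\,dg .
\end{equation}
To see this, replace $v$ by $\pi(v)$ and approximate the continuous function $g\mapsto(g\pi(v))(D)$ uniformly by combinations of characters. The same argument shows that, for arbitrary $\omega$ of modulus one, the left hand side vanishes unless $v$ is persistent and $\omega\in\Gamma(\pi(v))$.

\begin{lemma}\label{lSemicontinuity}
If $w_i\to w\neq0$ in $\RR_{\ge0}\cA$ and $\omega\in\Gamma(w)$, then $\omega\in\Gamma(w_i)$ for large $i$.
\end{lemma}

\begin{proof}
Let $\omega=\chi(T)$. An element $g$ of the stabiliser $G_i$ of $w_i$ satisfies $|gw-w|\le2|w_i-w|$. By compactness of $G$, this implies $|\chi(g)-1|<1$ once $i$ is large. The subgroup $\chi(G_i)$ of the unit circle is then trivial.
\end{proof}

\section{Dynamics of divisors}\label{sDivisors}

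\subsection{A recursion for the degrees}\label{ssRecursion}

We now express the degrees through the orbits of the contracted divisors. Bookkeeping of this kind is familiar from explicit computations, see \cite{Hal17,BDJK24,Tak26}.

The map $f$ permutes the prime divisors over $X$ by the rule $\ord_{fE}=f_*\ord_E$. Call such a divisor \emph{exceptional} if it is not a divisor of $X$. Fix a model $Y$ and a class $c\in N_1(Y)_\RR$. Put $m_0(E)=E\cdot c$ if $E$ is a divisor of $Y$, and $m_0(E)=0$ otherwise. With the \emph{weights} $m_k(E)=\lambda^{-k}m_0(f^{-k}E)$, we have for every b-divisor $D$ the finite sum
\begin{equation}\label{eWeights}
c_k(D):=\lambda^{-k}(f^k)^*D\cdot c=\sum_Em_k(E)\ord_E(D).
\end{equation}
The sequence $c_k(D)$ is bounded and depends only on the numerical class of $D$.

\begin{lemma}\label{lWeights}
For each $E$ the sequence $m_k(E)$ is bounded. If $E$ is persistent, then $\sum_k|m_k(E)|<\infty$.
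\end{lemma}

\begin{proof}
By linearity we may assume that $c=H^{n-1}$ with $H$ ample, so that all weights are non-negative. The first claim follows from \eqref{eWeights} with $D=E$.

Let $E$ be persistent. A nonzero valuation is positive on some prime divisor of $X$, and the orbit $G\pi(\ord_E)$ is compact. So there are an effective divisor $D$ and an index $j_0$ with $(T^j\ord_E)(D)\ge1$ for $j\ge j_0$. The divisors $f^jE$ are pairwise distinct, and \eqref{eWeights} gives
\[
c_k(D)\ge\sum_{j=j_0}^km_{k-j}(E)\,(T^j\ord_E)(D)\ge\sum_{l=0}^{k-j_0}m_l(E).\qedhere
\]
\end{proof}

Let $E_1,E_2,\dots$ be the finitely many prime divisors of $X$ for which $fE_i$ is exceptional, and let $F_1,F_2,\dots$ be the finitely many exceptional divisors on $Y$. For exceptional $E$ put
\[
u_{E,D}(j)=\begin{cases}(T^j\ord_E)(D)&\text{if }E,fE,\dots,f^jE\text{ are all exceptional,}\\0&\text{otherwise.}\end{cases}
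\]
Take an exceptional $E$ with $m_k(E)\ne0$ and follow its orbit backwards for $k$ steps. Either the orbit reaches a divisor of $X$, and the first one reached is some $E_i$, or $E=f^kF_l$ for some $l$. Sorting the terms of \eqref{eWeights} in this way, we find
\begin{equation}\label{eRecursion}
\begin{split}
c_k(D)={}&\sum_{P\subset X}m_k(P)\ord_P(D)+\lambda^{-1}\sum_i\sum_{j=0}^{k-1}m_{k-1-j}(E_i)\,u_{fE_i,D}(j)\\
&+\sum_lm_0(F_l)\,u_{F_l,D}(k).
\end{split}
\end{equation}

\begin{proposition}\label{pUpper}
There is a finite set $S$, depending only on $X$ and $f$, with the following property. For every $c$ there are finitely many persistent valuations $v_\nu$ such that all frequencies of the sequences $(f^k)^*D\cdot c$ lie in $S\cup\bigcup_\nu\lambda\Gamma(\pi(v_\nu))$. In particular, $\Sigma(f)\subset S\cup\lambda\Gamma(f)$.
\end{proposition}

\begin{proof}
Write $\hat c_D(t)$, $\hat m_i(t)$ and $\hat u_{E,D}(t)$ for the generating series of $c_k(D)$, $m_k(E_i)$ and $u_{E,D}(k)$. Let $D_1,\dots,D_\rho$ be divisors on $X$ which form a basis of $N^1(X)_\RR$. Write $f^*D_a=D_a'+D_a''$, where $D_a'$ is a divisor on $X$ and $D_a''$ has trace zero on $X$. The identity $\lambda c_{k+1}(D_a)=c_k(f^*D_a)$, and \eqref{eRecursion} for the b-divisors $D_a''$ and $E_b$, give
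\begin{align*}
\lambda\hat c_{D_a}-t\,\hat c_{D_a'}-\lambda^{-1}t^2\sum_i\hat m_i\,\hat u_{fE_i,D_a''}&=\lambda c_0(D_a)+t\sum_lm_0(F_l)\,\hat u_{F_l,D_a''},\\
\hat m_b-\hat c_{E_b}+\lambda^{-1}t\sum_i\hat m_i\,\hat u_{fE_i,E_b}&=-\sum_lm_0(F_l)\,\hat u_{F_l,E_b}.
\end{align*}
Here $\hat c_{D_a'}$ and $\hat c_{E_b}$ are fixed linear combinations of the $\hat c_{D_a}$. Use the second equation for the transient $E_b$ only, and move the terms with persistent $E_i$ to the right. We obtain a square system
\[
\mathsf M(t)\,\mathsf x(t)=\mathsf b(t),
\]
where $\mathsf x$ consists of the $\hat c_{D_a}$ and of the $\hat m_b$ with $E_b$ transient. The matrix $\mathsf M$ does not depend on $Y$ or $c$. It is holomorphic on a disc of radius greater than $1$ by Proposition \ref{pDichotomy} (b), and $\mathsf M(0)$ is triangular and invertible. Hence
\[
S=\{\lambda/t\mid|t|=1,\ \det \mathsf M(t)=0\}
\]
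is finite.

Let the $v_\nu$ be given by the persistent divisors among the $fE_i$ and $F_l$. Let $|\omega|=1$, with $\lambda\omega$ outside $S\cup\bigcup_\nu\lambda\Gamma(\pi(v_\nu))$. Call a series \emph{small} if its value at $t=r/\omega$ is $o(1/(1-r))$ as $r\nearrow1$. Each $\hat u_{fE_i,D}$ and $\hat u_{F_l,D}$ is either a polynomial or the series in \eqref{eMean}, so it is small. The series $\hat m_i$ with $E_i$ persistent are bounded on the unit disc by Lemma \ref{lWeights}. Thus $\mathsf b$ is small, and so is $\mathsf x$.

It follows that $\hat c_D$ is small for every divisor $D$ on $X$. If $D$ has trace zero on $X$, we use \eqref{eRecursion}: in each product $\hat m_i\hat u_{fE_i,D}$ one factor is small and the other is bounded. So $\hat c_D$ is small for every b-divisor $D$, and $\lambda\omega$ is not a frequency.
\end{proof}

\subsection{Finiteness of persistent divisors}\label{ssFinite}

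The higher dynamical degrees enter the proof of Theorem \ref{tSpectrum} only through the next statement.

\begin{proposition}\label{pFinite}
If $\lambda_3(f)<\lambda_2(f)=\lambda^2$, then only finitely many prime divisors of $X$ are persistent.
\end{proposition}

\begin{proof}
Suppose that there are infinitely many. For persistent $P$ we have $\|f^k_*\ord_P\|\to\infty$, so $f^kP$ is exceptional for large $k$, and $P$ lies in the orbit of some $E_i$. Hence one persistent orbit contains infinitely many divisors of $X$. This orbit passes from divisors of $X$ to exceptional ones only finitely often. So it contains a divisor $P_0$ such that all $P_j=f^{-j}P_0$, $j\ge0$, are divisors of $X$. They are pairwise distinct. Put $p_j=\deg P_j$, and fix $\varepsilon>0$.

\smallskip
\textbf{Step 1.} \emph{There is an $N$ such that, for every $j$, some $b\in\{1,\dots,N\}$ satisfies $p_{j+b}\le\varepsilon\lambda^bp_j$.}

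Take $Y=X$ and $c=L^{n-1}$, so that $m_b(P_j)=\lambda^{-b}p_{j+b}$. Consider the functions
\[
\mu_N(P)=\frac1N\sum_{k=1}^N\frac{m_k(P)}{\deg P}
\]
on the set of all prime divisors of $X$. We claim that a subsequence of $(\mu_N)$ converges uniformly. The functions $\psi_P(v)=v(P)/\deg P$ are $1$-Lipschitz and vanish at $0$. By \eqref{eRecursion},
\[
\mu_N(P)=\frac1N\sum_{k=1}^Nc_k\Bigl(\frac P{\deg P}\Bigr)-\sum_i\sum_{l\ge0}a_{i,l,N}\,\psi_P(T^l\ord_{fE_i}),
\]
with coefficients $a_{i,l,N}\geq0$ which do not depend on $P$. By Lemma \ref{lWeights} these are uniformly bounded, and for persistent $E_i$ the sums $\sum_la_{i,l,N}$ are bounded as well. We treat the three kinds of terms separately.
\begin{itemize}
\item The first term is a bounded sequence of linear forms on $N^1(X)_\RR$, evaluated on the bounded set of classes $P/\deg P$.
\item For transient $E_i$, the tail of the sum over $l$ is uniformly small by Proposition \ref{pDichotomy} (b), so it suffices to make each coefficient converge.
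\item For persistent $E_i$, the sum is the integral of $\psi_P$ against a measure of bounded mass on the closure of the orbit of $\ord_{fE_i}$, which is compact. Weak convergence of such measures is uniform on the equicontinuous family $(\psi_P)$.
\end{itemize}
This proves the claim. By Lemma \ref{lWeights} the limit vanishes at every persistent $P$. So for some $N$ we have $\mu_N(P_j)\le\varepsilon$ for all $j$, which is what we wanted.

\smallskip
\textbf{Step 2.} We construct a movable class. Let $a$ be a large integer. Since $p_j\ge1$, there are infinitely many $j$ with $p_{j-a}\le2p_j$. Infinitely many of them share the same number $b\le N$ from Step 1, and we consider only these $j$. On a model $Z$ on which $f^a$ and $f^{-b}$ are morphisms, put
\[
M_+=(f^a)^*L,\qquad M_-=(f^{-b})^*L,\qquad\text{so that}\qquad M_+^p\cdot M_-^{n-p}=\deg_p(f^{a+b}).
\]
The strict transform $\widetilde P_j\subset Z$ is a component of $(f^a)^*P_{j-a}$ and of $(f^{-b})^*P_{j+b}$. Hence $\widetilde P_j\le p_{j-a}M_+$ and $\widetilde P_j\le p_{j+b}M_-$. Let $\eta$ be a limit point of the bounded sequence of classes $\widetilde P_j/p_j$. Then
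\begin{equation}\label{eEta}
\eta\cdot L^{n-1}=1,\qquad\eta\le2M_+,\qquad\eta\le\varepsilon\lambda^bM_- .
\end{equation}
For an ample class $H$, the class $\eta+H-\widetilde P_j/p_j$ is ample for at least two values of $j$. So the stable base locus of $\eta+H$ contains no divisor, and $\eta$ lies in the closed movable cone.

\smallskip
\textbf{Step 3.} We apply \eqref{eSiu} to $\eta$ and to $M=M_++tM_-$, where
\[
t=\lambda^a/R,\qquad R=\max_{1\le b'\le N}\deg_1(f^{-b'}).
\]
Below, $C$ is independent of $\varepsilon$, $N$ and $a$, and $o(\cdot)$ refers to $a\to\infty$ with $\varepsilon$ and $N$ fixed. By the choice of $t$ and by \eqref{eFekete},
\[
M\cdot L^{n-1}\le C\lambda^a,\qquad M^n\ge t^{n-2}\deg_2(f^{a+b})\ge C^{-1}t^{n-2}\lambda^{2a+2b}.
\]
Up to binomial coefficients, $\eta\cdot M^{n-1}$ is the sum over $p$ of the terms $t^{n-1-p}\,\eta\cdot M_+^p\cdot M_-^{n-1-p}$. For $p=0,1$, the last inequality in \eqref{eEta} bounds the term by $C\varepsilon\,t^{n-2}\lambda^{a+2b}$. For $p\ge2$, we have $\lambda_{p+1}(f)\le\lambda_3(f)<\lambda^2$ by log-concavity, and the middle inequality in \eqref{eEta} bounds the term by
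\[
2\,t^{n-3}\deg_{p+1}(f^{a+b})=t^{n-2}\,o(\lambda^a).
\]
Intersecting \eqref{eSiu} with $L^{n-1}$ now gives
\[
1\le n\,\frac{\eta\cdot M^{n-1}}{M^n}\,(M\cdot L^{n-1})\le C\varepsilon+o(1).
\]
For small $\varepsilon$ and large $a$ this is a contradiction.
\end{proof}

\subsection{Determination of the peripheral spectrum}\label{ssSpectrum}

Put
\[
\cU=\{\varphi\in K^*\mid\ord_E(\varphi)=0\text{ for all transient }E\text{ over }X\}/\CC^* .
\]
The map $f^*$ is an automorphism of this torsion-free group.

\begin{theorem}\label{tSpectrum}
Let $f$ be purely exponential with $\lambda_3(f)<\lambda_2(f)=\lambda^2$. Then $\cU$ is finitely generated, the set $\Sigma(f)\setminus\lambda\Gamma(f)$ is finite, and every element of $\lambda\Gamma(f)\setminus\Sigma(f)$ is an eigenvalue of $f^*$ on $\cU\otimes\CC$.
\end{theorem}

\begin{proof}
Let $\cN$ be the group of numerically trivial b-divisors $D$ with $\ord_E(D)=0$ for all transient $E$. It is invariant under $f^*$ and contains $\cU$. By the negativity lemma, a numerically trivial b-divisor is the pull-back of its trace on $X$. So $\cN$ is finitely generated by Proposition \ref{pFinite}. In view of Proposition \ref{pUpper}, it remains to prove the last assertion.

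Let $E$ be persistent, $w=\pi(\ord_E)$, $\omega=\chi(T)\in\Gamma(w)$ and $z=\lambda\omega$. Assuming that $z$ is not an eigenvalue on $\cU$, we show that $z\in\Sigma(f)$.

\smallskip
\textbf{Step 1.} \emph{The number $z$ is not an eigenvalue on $\cN$.}

The space $(\cN/\cU)\otimes\QQ$ embeds equivariantly in $\mathrm{Pic}^0(X)\otimes\QQ$, which is annihilated by the characteristic polynomial of $f^*$ on $H^1(X,\QQ)$. If $\theta\neq0$ is a holomorphic one-form with $f^*\theta=\beta\theta$, then $i\theta\wedge\bar\theta$ is dominated by a K\"ahler form in a multiple of $L$. Pulling back by $f^k$ and integrating against $L^{n-1}$ gives $|\beta|^{2k}\le C\deg_1(f^k)$. So the eigenvalues on $\cN/\cU$ have modulus at most $\sqrt\lambda<|z|$.

\smallskip
\textbf{Step 2.} \emph{The choice of a curve class.}

Let $Q=\sum q_jx^j$ be the characteristic polynomial of $f^*$ on $\cN$, so that $Q(z)\ne0$. The linear form
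\[
\ell(D)=\sum_jq_j\ord_{f^jE}(D)=\ord_E(Q(f^*)D)
\]
vanishes on $\cN$. Inside the finitely generated group of numerically trivial divisors on $X$ with persistent components, $\cN$ is cut out by finitely many transient divisors. Choose a model $Y$ which contains these and the divisors $f^jE$, $0\le j\le\deg Q$. Then every numerically trivial divisor on $Y$ with persistent components lies in $\cN$ and is killed by $\ell$. Hence there is a class $c\in N_1(Y)_\RR$ with $P\cdot c=\ell(P)$ for all persistent prime divisors $P$ of $Y$. For this class, \eqref{eWeights} reads
\begin{equation}\label{eSplit}
c_k(D)=\sum_jq_j\lambda^j\,(T^{k+j}\ord_E)(D)+\sum_{F\text{ transient}}m_k(F)\ord_F(D).
\end{equation}
Multiply the first sum by $(1-r)(r/\omega)^k$, sum over $k$ and let $r\nearrow1$. By \eqref{eMean}, the limit is
\[
Q(z)\,\xi(D),\qquad\text{where}\quad\xi(D)=\int_G\overline{\chi(g)}\,(gw)(D)\,dg .
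\]

\smallskip
\textbf{Step 3.} \emph{There is a b-divisor $D_0$ with $\xi(D_0)\ne0$.}

Choose a divisor $D_1$ which is positive on the compact set $Gw$. All points of $Gw$ have the same norm $|w|$, so distinct ones are not proportional. Hence the functions $u\mapsto u(D)/u(D_1)$, where $D$ is a b-divisor with rational coefficients, separate the points of $Gw$. They include the rational constants and are closed under addition, minimum and maximum. By the Stone--Weierstrass theorem they are dense among the real continuous functions on $Gw$. As $\chi$ descends to a continuous function on $Gw$, the form $\xi$ is nonzero.

\smallskip
\textbf{Step 4.} \emph{Removal of the transient terms.}

Let $\varepsilon=|Q(z)\xi(D_0)|/2$. Let $\cF$ consist of the transient divisors among the components of $(D_0)_X$ and among the $f^{j+1}E_i$ and $f^jF_l$ with $0\le j\le j_0$. We use the description of the exceptional terms which led to \eqref{eRecursion}. By Lemma \ref{lWeights} and Proposition \ref{pDichotomy} (b), for large $j_0$,
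\[
\sum_{F\text{ transient},\ F\notin\cF}|m_k(F)|\,|\ord_F(D_0)|\le\varepsilon\qquad\forall k\ge0 .
\]

No $u\in Gw$ is a multiple of a transient valuation, since $T^ku$ does not tend to zero. By the approximation theorem for inequivalent absolute values, there is thus a function $\varphi_u\in K^*$ with $u(\varphi_u)>0$ and $\ord_F(\varphi_u)<0$ for all $F\in\cF$. By compactness, a finite sum $D_2$ of b-divisors $\max(0,\divi\varphi_u)$ is positive on $Gw$. It is effective and vanishes on $\cF$. For a large integer $t$, the b-divisor
\[
D=\max\bigl(-tD_2,\ \min(tD_2,D_0)\bigr)
\]
agrees with $D_0$ on $Gw$, vanishes on $\cF$, and satisfies $|v(D)|\le|v(D_0)|$ for all $v$. So $\xi(D)=\xi(D_0)$, while the second sum in \eqref{eSplit} has modulus at most $\varepsilon$ for every $k$. Therefore
\[
\liminf_{r\nearrow1}\ (1-r)\Bigl|\sum_kc_k(D)\,(r/\omega)^k\Bigr|\ge\varepsilon>0,
\]
and $z$ is a frequency of $(f^k)^*D\cdot c$.
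\end{proof}

\section{Rationality and cubics}\label{sRationality}

We first turn an eigenvalue on $\cU$ into a map to a torus.

\begin{lemma}\label{lTorus}
Let $g\in\Bir(X)$ induce an automorphism of a finitely generated subgroup of $K^*/\CC^*$, with an eigenvalue $z$ all of whose positive powers have the same degree $d\ge2$.
\begin{itemize}
\item[(a)] There is a dominant rational map $\Phi\colon X\dashrightarrow\TT^d$ with $\Phi\circ g=h_B\circ\Phi$, where the characteristic polynomial of $B\in\mathrm{GL}_d(\ZZ)$ is the minimal polynomial of $z$. In particular, $d\le n$.
\item[(b)] If $d=n$, then $X$ is rational and $g$ is birationally conjugate to a monomial map with this characteristic polynomial.
\end{itemize}
\end{lemma}

\begin{proof}
The number $z$ is an algebraic unit. A nonzero element killed by its minimal polynomial generates an invariant lattice of rank $d$. For a basis $\varphi_1,\dots,\varphi_d$ of this lattice we have $g^*\varphi_i=\gamma_i\prod_j\varphi_j^{b_{ij}}$ with $\gamma_i\in\CC^*$. Since $1$ is not an eigenvalue of $B=(b_{ij})$, we can rescale the $\varphi_i$ so that all $\gamma_i=1$. Put $\Phi=(\varphi_1,\dots,\varphi_d)$.

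No subvariety $Z\subset\TT^d$ with $0<\dim Z<d$ is periodic under $h_B$. Indeed, the tropicalisation of $Z$ is a finite union of rational cones of dimension $\dim Z$, see \cite{BG84}. A power of $B$ would permute their linear spans, and a further power would preserve a proper nonzero rational subspace. But every power of $B$ has irreducible characteristic polynomial. As $\Phi$ is not constant, the closure of its image is therefore $\TT^d$. This proves (a).

If $d=n$, let $X'\to\TT^n$ be the normalisation of $\TT^n$ in $K$. Then $g$ is an automorphism of $X'$ lying over $h_B$. The branch divisor is $h_B$-invariant, hence empty by the preceding paragraph. By purity of the branch locus, $X'$ is a connected \'etale cover of a torus, so it is a torus. An automorphism of the variety $X'$ is a monomial map followed by a translation. Here its matrix is conjugate to $B$ over $\QQ$, so $g$ has a fixed point, and we take this point as the origin.
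\end{proof}

\begin{theorem}\label{tRigidity}
Let $n\geq3$ and let $h\in\Bir(\PP^n)$ be a monomial map as in Proposition \ref{pMonomial}. Let $f$ be a purely exponential birational self-map of an $n$-fold $X$ with
\[
\lambda_p(f)=\lambda_p(h)\quad\text{for }p=1,2,3,\qquad\Sigma(f)=\Sigma(h).
\]
Then $f$ is birationally conjugate to a monomial map with the same characteristic polynomial as $h$. Consequently, $X$ is rational if and only if $\widehat\Lambda(X)=\widehat\Lambda(\PP^n)$.
\end{theorem}

\begin{proof}
By Proposition \ref{pMonomial} and Theorem \ref{tSpectrum}, the set $\Gamma(f)$ differs from the infinite cyclic group $\langle\zeta\rangle$ by finitely many elements. We claim that $\zeta\in\Gamma(f)$.

For each large prime $p$ there is a persistent $v_p$ with $\zeta^p\in\Gamma(w_p)$, where $w_p=\pi(v_p)/|\pi(v_p)|$. We have $\Gamma(w_p)\subset\langle\zeta\rangle$, because an element outside $\langle\zeta\rangle$ would give an infinite coset of $\langle\zeta^p\rangle$ in $\Gamma(f)\setminus\langle\zeta\rangle$. By Proposition \ref{pDichotomy} (a) the $w_p$ lie in the compact set $C\cA$. So they converge, along a subsequence of primes, to some $w\ne0$.

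Suppose that $\Gamma(w)$ is trivial. Then $G$ fixes $w$, so $f_*w=\lambda w$, and multiplication by $\lambda$ preserves the $\QQ$-vector space spanned by $w(K^*)$. This space is nonzero, and has dimension at most $n$ by Abhyankar's inequality. Thus $\lambda=|\alpha|$ has degree at most $n$, contrary to Definition \ref{dAdmissible} (c).

Hence $\Gamma(w)$ contains some $\omega\ne1$. By Lemma \ref{lSemicontinuity}, $\omega\in\Gamma(w_p)$ for all large $p$ in our subsequence. In particular, $\omega=\zeta^q$ with $q\ne0$. For $p>|q|$ the group $\Gamma(w_p)$ contains $\zeta^p$ and $\zeta^q$, and therefore $\zeta$. This proves the claim.

Now $\alpha=\lambda\zeta$ lies in $\lambda\Gamma(f)\setminus\Sigma(f)$. By Theorem \ref{tSpectrum} it is an eigenvalue of $f^*$ on $\cU$, and Lemma \ref{lTorus} (b) gives the first assertion. The second follows since $\widehat\Lambda$ is a birational invariant and $h$ exists by Lemma \ref{lAdmissible}.
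\end{proof}

In low dimensions we obtain a constraint which does not refer to a particular unit $\alpha$.

\begin{theorem}\label{tNoGaps}
Let $X$ be an irrational variety of dimension $3$ or $4$, for instance a smooth cubic threefold or a very general cubic fourfold. Let $f\in\Bir(X)$ be purely exponential with $\lambda_3(f)<\lambda_2(f)=\lambda^2$, and let $\zeta$ be a point of the unit circle of infinite order. If a degree sequence of $f$ has the frequency $\lambda\zeta^p$ for infinitely many primes $p$, then
\[
\lambda\zeta^m\in\Sigma(f)\qquad\forall m\in\ZZ .
\]
The corresponding statement is false for $\PP^3$ and $\PP^4$.
\end{theorem}

\begin{proof}
By Proposition \ref{pUpper}, one of the finitely many groups $\Gamma(\pi(v_\nu))$ contains $\zeta^p$ for two different primes. So $\langle\zeta\rangle\subset\Gamma(f)$. We have $\lambda\in\Sigma(f)$ by \eqref{eFekete}.

Suppose that $z=\lambda\zeta^m\notin\Sigma(f)$ for some $m\ne0$. By Theorem \ref{tSpectrum}, $z$ is an eigenvalue on $\cU$. Choose $N\geq1$ such that the degree $d$ of $z^N$ is minimal; then all powers of $z^N$ have degree $d$. Since $z^N$ is a non-real unit of modulus greater than $1$, we have $d\ge3$. Apply Lemma \ref{lTorus} to $f^N$. As $X$ is irrational, we must have $d=3$ and $n=4$. The product formula \cite[Thm.\ 1.1]{DN11} for the map $\Phi\colon X\dashrightarrow\TT^3$ then gives
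\[
\lambda_3(f)^N\ge\lambda_2(h_B)\ge|z|^{2N}=\lambda_2(f)^N,
\]
contrary to our assumption. The last assertion is Proposition \ref{pMonomial}.
\end{proof}

\end{document}
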